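\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathsf H}
\newcommand{\I}{\mathsf I}
\newcommand{\Sv}{\mathsf S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\wh}[1]{\widehat{#1}}
\title{Fourier entropy and one-way communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that every Boolean function with total influence $\I$ has Fourier entropy $O(\I\ln(2+d/\I))$, where $d$ is its VC dimension across random cuts of the variables. Thus the Fourier entropy--influence inequality holds for all Boolean functions up to an additive multiple of the one-way communication complexity. It holds with an absolute constant whenever the influence is at least that complexity. For an arbitrary Boolean combination of $m$ halfspaces, the entropy is $O(\I+m\ln 2m)$, where the earlier bound was $O(\I\ln 2m)$. For a linear score with $t$ transitions, the entropy--influence ratio drops from order $\ln t$ to order $\ln\ln t$. The proof uses strong subadditivity of quantum entropy and a Markov chain that imitates the flip of one coordinate. The unrestricted conjecture remains open.
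\end{abstract}
\maketitle

\section{Introduction}

Let $f:\bits^n\to\bits$ be nonconstant, with Fourier coefficients $\wh f(S)$ under the uniform measure. Its Fourier entropy and total influence are
\[
 \HH(f)=\sum_S\wh f(S)^2\ln\frac1{\wh f(S)^2},\qquad
 \I(f)=\sum_S|S|\wh f(S)^2=\sum_i\Inf_i(f),
\]
where $\Inf_i(f)$ is the probability that flipping coordinate $i$ changes $f$. Entropies are measured in nats. The letters $C,c$ denote positive absolute constants that may change between occurrences.

Friedgut and Kalai \cite{FK} conjectured that $\HH(f)\le C\I(f)$. This is the Fourier entropy--influence (FEI) conjecture. Subadditivity of entropy gives
\begin{equation}\label{eq:classical}
 \HH(f)\le\I(f)\ln\frac{en}{\I(f)}.
\end{equation}
We show that, up to a constant factor, $n$ can be replaced here by a measure of the information that one part of the input must send to the other.

For $W\subseteq[n]$, the \emph{rows} of $f$ across $W$ are the functions $f(y,\cdot)$ on $\bits^{[n]\setminus W}$, where $y\in\bits^W$. Let $d_W$ be the VC dimension of the set of rows. It is the largest number of points on which the rows realize every sign pattern. Put
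\[
 d(f)=\max_{1\le k\le n}\ \E_{|W|=k}\,d_W ,
\]
where $W$ is a uniformly random set of size $k$. Then $1\le d(f)\le n$. Also put
\[
 \mu=\min\{\P(f=1),\P(f=-1)\},\qquad \eta=\mu\ln(e/\mu).
\]
The edge-isoperimetric inequality $\I(f)\ge2\mu\log_2(1/\mu)$ and the bound $\mu\le1/2$ give
\begin{equation}\label{eq:eta}
 \eta\le\min\{1,\I(f)\}.
\end{equation}

\begin{mainthm}\label{thm:A}
Every nonconstant Boolean function satisfies
\begin{equation}\label{eq:main}
 \HH(f)\le C\,\I(f)\ln\Bigl(2+\frac{\eta\,d(f)}{\I(f)}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:additive}
 \HH(f)\le C\bigl(\I(f)+d(f)\bigr),
\end{equation}
and FEI holds with one absolute constant for all $f$ with $\I(f)\ge d(f)$.
\end{mainthm}

Up to a constant, $d(f)$ is at most the randomized one-way communication complexity of $f$ across its worst cut; see Corollary~\ref{cor:comm}. It can be far smaller than both the influence and the entropy. Majority has $d=1$, while its influence and entropy are of order $\sqrt n$. This distinguishes \eqref{eq:additive} from bounds by degree, query complexity or certificate complexity, each of which is at least the influence.

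Small values of $d(f)$ occur when the input is read through a few linear forms.

\begin{mainthm}\label{thm:B}
Let $A$ be a real $m\times n$ matrix and let $f(x)=F(Ax)$ be nonconstant. Then
\[
 \HH(f)\le C\,\I(f)\ln\Bigl(2+\frac{\Lambda}{\max\{1,\I(f)\}}\Bigr)
\]
in each of the following cases.
\begin{enumerate}
\item $F$ is a Boolean combination of $N$ polynomial inequalities of degree at most $D$, and $\Lambda=m\ln(2DN)$.
\item $F$ is arbitrary, the entries of $A$ are integers of absolute value at most $U$, and $\Lambda=m\ln(2nU+1)$.
\end{enumerate}
\end{mainthm}

For a Boolean combination of $m$ halfspaces, the first case gives $\Lambda=m\ln 2m$. The entropy--influence ratio is then always $O(\ln 2m)$, and it is $O(1)$ once $\I(f)\ge m\ln 2m$. For a labeling of one linear score with $t$ transitions, take $m=D=1$ and $N=t$. The ratio is then $O(\ln\ln(16t))$.

The required lower bound on the influence is automatic when the weights are spread out.

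\begin{mainthm}\label{thm:C}
Let $f$ be a nonconstant Boolean combination of $m$ halfspaces. Suppose that each weight vector has Euclidean norm $1$ and entries of absolute value at most $c\mu^8m^{-14}$. Then $\HH(f)\le C\I(f)$. The constant does not depend on $m$, the thresholds, the overlaps between the gates, or the outer function.
\end{mainthm}

\subsection{Earlier work}

The closest result is due to Shmalo \cite{Shmalo}. He proved FEI for all halfspaces, and obtained the ratio $O(\ln 2m)$ for combinations of $m$ halfspaces and for scores with $m$ transitions. He asked whether the dependence on the number of coordinate orders can be removed. For halfspaces, Theorem~\ref{thm:B} recovers these three bounds up to constants and removes that dependence when $\I(f)\ge m\ln 2m$. His results have explicit constants and apply to all regular Boolean functions, and we do not recover those features.

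O'Donnell, Wright and Zhou \cite{OWZ} treated symmetric functions. For arbitrary functions, Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS} proved FEI with a loss logarithmic in the degree. Han \cite{Han} proved it with a loss logarithmic in the reciprocal influences; see also \cite{KMS}. Entropy bounds by query and certificate measures appear in \cite{CKLS,ACKSW}. Paraashar and Saurabh \cite{PS} bound the entropy by the logarithm of the approximate spectral norm, and by the communication complexity of the XOR function $f(x\oplus y)$. That communication problem differs from ours, in which each variable belongs to one player. For parity decision problems, their bound involves no influence term, whereas majority shows that such a term is necessary in \eqref{eq:additive}.

The proof borrows several standard tools. These are strong subadditivity \cite{LR}, Haussler's packing bound \cite{Haussler}, and the entropic proof of the level-one inequality \cite{IMR}. The coupling in Section~\ref{sec:coupling} adapts the multiscale coupling used for Wasserstein estimates in \cite{DSS,FG}. The averaging in Section~\ref{sec:predict} is the one in the proof of the mean ergodic theorem.

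\subsection{The argument}

We regard the normalized indicator of the rarer value of $f$ as a state of $n$ qubits. Measuring each qubit in the basis $\{1,x_i\}$ produces a Fourier set. Strong subadditivity bounds the entropy of this set in terms of one question: how well does a random set $Y$ of qubits predict whether $i$ belongs to it? We may use a different measurement on $Y$ for each $i$, and these measurements need not commute.

To build the measurement, we look for a random change of the coordinates in $Y$ that has the same effect on the row as flipping $i$. Such a change exists to the extent that the row reveals little about $x_i$. The VC dimension bounds what it reveals about all coordinates together.

The derivative in direction $i$ then telescopes along the resulting Markov chain. Its average over $r$ steps has height about $1/r$. For a Boolean function its $L^1$ norm is at most $\Inf_i(f)$, so the average is also small in $L^2$. Hence the derivative has little mass at low frequencies of the chain, while the function itself has little mass at high frequencies. Measuring the frequency gives the prediction.

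\section{Fourier and entropy preliminaries}

Let $g$ be the $\{0,1\}$-valued indicator of a value of $f$ that has probability $\mu$. Let $\mathcal S$ be a random set with law $q(S)=\wh g(S)^2/\mu$.

\begin{lemma}\label{lem:normalize}
$\HH(f)\le4\mu H(\mathcal S)+4\eta$.
\end{lemma}
\begin{proof}
For $S\ne\varnothing$ we have $\wh f(S)^2=4\mu q(S)$. These sets contribute at most $4\mu H(\mathcal S)+4\mu\ln(1/\mu)$. With $v=4\mu(1-\mu)$, the empty set contributes $-(1-v)\ln(1-v)\le v\le4\mu$.
\end{proof}

The function $\psi=g/\sqrt\mu$ is a unit vector in $L^2(\bits^n)=\bigotimes_iL^2(\bits)$. Let $\rho_Y$ be its reduced density operator on the factors in $Y$, and write $\Sv(\rho)=-\operatorname{tr}\rho\ln\rho$. For $X$ disjoint from $Y$, let $\sigma_{X,Y}$ be the state obtained from $\rho_{X\cup Y}$ by measuring each factor $i\in X$ in the basis $\{1,x_i\}$. Thus
\[
 \sigma_{X,Y}=\sum_{T\subseteq X}\P(\mathcal S\cap X=T)\,|T\rangle\langle T|\otimes\sigma_T
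\]
for some density operators $\sigma_T$ on $L^2(\bits^Y)$. For $i\notin Y$ define
\[
 h(i\mid Y)=\Sv(\sigma_{\{i\},Y})-\Sv(\rho_Y).
\]

We use three facts from \cite[Chapter~11]{NC}. Conditional quantum entropy satisfies $\Sv(X_1X_2\mid Y)\le\Sv(X_1\mid Y)+\Sv(X_2\mid Y)$, which is strong subadditivity. It does not decrease when the conditioning system is replaced by the outcome of a measurement on it. Finally, a projective measurement does not decrease the entropy of a state.

\begin{lemma}\label{lem:chain}
For disjoint $X,Y$ and for $i\notin Y$,
\[
 H(\mathcal S\cap X)\le\Sv(\rho_Y)+\sum_{j\in X}h(j\mid Y),
 \qquad
 \Sv(\rho_{Y\cup\{i\}})\le\Sv(\rho_Y)+h(i\mid Y).
\]
\end{lemma}
\begin{proof}
The block form of $\sigma_{X,Y}$ gives $\Sv(\sigma_{X,Y})\ge H(\mathcal S\cap X)$. Strong subadditivity bounds $\Sv(\sigma_{X,Y})-\Sv(\rho_Y)$ by $\sum_jh(j\mid Y)$. The second inequality is $\Sv(\rho_{Y\cup\{i\}})\le\Sv(\sigma_{\{i\},Y})$, which is the third fact.
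\end{proof}

The following notation is used through Section~\ref{sec:predict}. Given $i\notin Y$, put $W=Y\cup\{i\}$ and $\Omega=\bits^Y$. For $b\in\Omega$ and $z\in\bits^{[n]\setminus W}$, set
\[
 u_b(z)=g(b,-1,z),\qquad v_b(z)=g(b,1,z),\qquad \Delta=v-u,\qquad \iota=\Inf_i(f).
\]
Norms and inner products refer to the uniform measure on pairs $(b,z)$. For a function $a$ of $z$ alone, write $\|a\|_z=\E_z|a(z)|$. Operators on $L^2(\Omega)$ act in the variable $b$. Since $\Delta$ takes values in $\{0,\pm1\}$,
\begin{equation}\label{eq:boolean}
 \|\Delta\|_1=\|\Delta\|_2^2=\iota.
\end{equation}

\begin{lemma}\label{lem:test}
Let $K$ be a positive semidefinite operator on $L^2(\Omega)$, with spectral projections $\Pi_\kappa$. If $\Pi_0\Delta=0$, then
\[
 4\mu\,h(i\mid Y)\le\langle u+v,K(u+v)\rangle
 +\sum_{\kappa>0}\|\Pi_\kappa\Delta\|_2^2\ln(1+1/\kappa).
\]
\end{lemma}
\begin{proof}
Measure $K$ on $Y$. Since $g=(u+v)/2+x_i\Delta/2$, the joint law of the outcomes is
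\[
 \P(i\notin\mathcal S,\kappa)=\frac{\|\Pi_\kappa(u+v)\|_2^2}{4\mu},
 \qquad
 \P(i\in\mathcal S,\kappa)=\frac{\|\Pi_\kappa\Delta\|_2^2}{4\mu}.
\]
By the second fact, $h(i\mid Y)$ is at most the Shannon entropy of $\one[i\in\mathcal S]$ given $\kappa$. Bound that entropy by the cross-entropy against a bit of mean $\kappa/(1+\kappa)$, and use $\ln(1+\kappa)\le\kappa$.
\end{proof}

\section{Partitions of the rows}

Fix a nonempty $W$, and let $\mathcal R$ be the set of rows $g(y,\cdot)$, with the metric $\|a-a'\|_z$. A nonzero row $a$ has \emph{class} $s\ge0$ if $2^{-s-1}<\|a\|_z\le2^{-s}$. Its \emph{weight} is $w(a)=2^{-s}$. The zero row has weight $0$. In all cases,
\begin{equation}\label{eq:weight}
 \|a\|_z\le w(a)\le2\|a\|_z.
\end{equation}

Let $\Q_0$ be the partition into classes, with the zero row in a cell of its own. For $j\ge1$, choose a maximal $2^{-j-s}$-separated subset of each class $s$, and assign each row of the class to a nearest member of that subset. Let $\Q_j$ be the common refinement of the resulting partition and $\Q_{j-1}$. Weight is constant on cells, and
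\begin{equation}\label{eq:diam}
 \operatorname{diam}Q\le2^{1-j}w(Q)\qquad(Q\in\Q_j).
\end{equation}
For large $j$ all cells are singletons.

Haussler's theorem \cite{Haussler} says that an $\varepsilon$-separated subset of $\mathcal R$ has at most $e(d_W+1)(2e/\varepsilon)^{d_W}$ members, for $0<\varepsilon\le1$. Hence the number $N_{s,j}$ of cells of $\Q_j$ in a nonempty class $s$ satisfies
\begin{equation}\label{eq:cells}
 \ln N_{s,j}\le C(d_W+1)(j+1)^2(s+1).
\end{equation}

The partitions depend only on $W$. For $i\in W$, let $\alpha$ and $\beta$ be the laws of $v_b$ and $u_b$ for uniform $b$. Define
\begin{equation}\label{eq:J}
 J_{i,j}=\sum_{Q\in\Q_j}w(Q)\frac{(\alpha(Q)-\beta(Q))^2}{\alpha(Q)+\beta(Q)},
 \qquad
 J_i=J_i(W)=\sum_{j\ge0}2^{-j/2}J_{i,j}.
\end{equation}

\begin{lemma}\label{lem:budget}
$\sum_{i\in W}J_i(W)\le C(d_W+1)\eta$.
\end{lemma}
\begin{proof}
Let $y\in\bits^W$ be uniform. Let $\pi(Q)$ be the probability that its row lies in $Q$, and let $m_i(Q)$ be the conditional mean of $y_i$ on that event. Then $\alpha(Q)+\beta(Q)=2\pi(Q)$ and $\alpha(Q)-\beta(Q)=2\pi(Q)m_i(Q)$. Subadditivity of entropy and Pinsker's inequality give $\sum_im_i(Q)^2\le2\ln(1/\pi(Q))$. If $\pi_s$ is the probability of class $s$, it follows that
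\begin{equation}\label{eq:sumJ}
 \sum_iJ_{i,j}\le4\sum_{Q\in\Q_j}w(Q)\pi(Q)\ln\frac1{\pi(Q)}
 \le4\sum_s2^{-s}\pi_s\Bigl(\ln N_{s,j}+\ln\frac1{\pi_s}\Bigr).
\end{equation}

By \eqref{eq:weight}, $\sum_s2^{-s}\pi_s\le2\mu$. Splitting at $s_0=\lceil\log_2(1/\mu)\rceil$ gives
\[
 \sum_s2^{-s}\pi_s(s+1)\le2\mu(s_0+1)+\sum_{s>s_0}2^{-s}(s+1)\le C\eta.
\]
In $\sum_s2^{-s}\pi_s\ln(1/\pi_s)$, the terms with $\pi_s\ge\mu$ contribute at most $2\mu\ln(1/\mu)$. The others contribute at most $2\eta$, because $x\ln(e/x)$ increases on $(0,1]$. Thus \eqref{eq:cells} bounds \eqref{eq:sumJ} by $C(d_W+1)(j+1)^2\eta$. Multiply by $2^{-j/2}$ and sum over $j$.
\end{proof}

\section{Imitating one coordinate}\label{sec:coupling}

Fix $i\notin Y$ and write $J=J_i(Y\cup\{i\})$. A nonnegative matrix on $\Omega$ is \emph{doubly substochastic} if all its row and column sums are at most $1$. Such a matrix is a contraction on $L^1$, $L^2$ and $L^\infty$.

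\begin{lemma}\label{lem:coupling}
For each integer $t\ge1$ there are a doubly substochastic matrix $P$, a function $\theta:\Omega\to[0,1]$, and a function $\xi$ of $(b,z)$ such that
\begin{gather}
 v-Pu=\theta v+\xi,\qquad
 \|\xi\|_2^2\le C2^{-t/2}J,\qquad
 \|\theta v\|_2^2\le C2^{t/2}J,\label{eq:forward}\\
 \|u-P^*v\|_2^2\le C2^{t/2}J,\label{eq:backward}\\
 \|v_b\|_z\le(1+2^{2-t})\|u_{b'}\|_z\quad\text{whenever }P(b,b')>0.\label{eq:sizes}
\end{gather}
\end{lemma}
\begin{proof}
We balance $\alpha$ and $\beta$ on successively finer partitions. Start with $\alpha_{t-1}=\alpha$ and $\beta_{t-1}=\beta$. For $j\ge t$ and $Q\in\Q_j$, scale the restrictions of $\alpha_{j-1}$ and $\beta_{j-1}$ to $Q$ so that both have mass $\min\{\alpha_{j-1}(Q),\beta_{j-1}(Q)\}$. Call the resulting measures $\alpha_j$ and $\beta_j$. Their densities with respect to $\alpha$ and $\beta$ are constant on the cells of $\Q_j$. Write
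\[
 \alpha_{j-1}-\alpha_j=\theta_j\alpha,
\]
where $\theta_j\in[0,1]$ is constant on those cells and vanishes on cells of zero $\alpha$-mass.

We claim that
\begin{equation}\label{eq:removed}
 \int w\theta_t^2\,d\alpha\le2J_{i,t},
 \qquad
 \int w\theta_j^2\,d\alpha\le4(J_{i,j}+J_{i,j-1})\quad(j>t).
\end{equation}
We use the elementary bounds
\begin{equation}\label{eq:scalar}
 x(1-y/x)_+^2\le\frac{2(x-y)^2}{x+y},
 \qquad
 x(1-x/y)_+^2\le\frac{2(x-y)^2}{x+y},
\end{equation}
valid for $x,y\ge0$ whenever the left sides are defined. On a cell $Q\in\Q_t$ with $\alpha(Q)>0$, we have $\theta_t=(1-\beta(Q)/\alpha(Q))_+$. This proves the first part of \eqref{eq:removed}.

Now let $j>t$, and let $Q\in\Q_j$ lie in $Q'\in\Q_{j-1}$. The measures $\alpha_{j-1}$ and $\beta_{j-1}$ give $Q'$ the same mass. If this mass or $\alpha(Q)$ is zero, then $\theta_j=0$ on $Q$. Otherwise,
\[
 \theta_j\le\Bigl(1-\frac{\beta(Q)}{\alpha(Q)}\cdot\frac{\alpha(Q')}{\beta(Q')}\Bigr)_+
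 \le\Bigl(1-\frac{\beta(Q)}{\alpha(Q)}\Bigr)_++\Bigl(1-\frac{\alpha(Q')}{\beta(Q')}\Bigr)_+
\]
on $Q$. Square this, integrate against $w\alpha$, and apply \eqref{eq:scalar}. The second part of \eqref{eq:removed} follows.

For $j>t$, the removed measures $\alpha_{j-1}-\alpha_j$ and $\beta_{j-1}-\beta_j$ have equal mass on each cell of $\Q_{j-1}$. Couple them within each such cell. For large $j$ the cells are singletons, so $\alpha_j=\beta_j$; couple these remaining measures diagonally. The sum of all these couplings is a measure $\gamma$ on $\mathcal R\times\mathcal R$ with marginals $\alpha_t\le\alpha$ and $\beta_t\le\beta$. Define
\[
 P(b,b')=\frac{\gamma(v_b,u_{b'})}{|\Omega|\,\alpha(v_b)\,\beta(u_{b'})}.
\]
Its row sums are $\alpha_t(v_b)/\alpha(v_b)$ and its column sums are $\beta_t(u_{b'})/\beta(u_{b'})$. Hence it is doubly substochastic.

By construction,
\[
 v_b-(Pu)_b=\theta_t(v_b)\,v_b+\sum_{j>t}\theta_j(v_b)\,(v_b-\bar u_{b,j}),
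\]
where $\bar u_{b,j}$ is a convex combination of rows in the $\Q_{j-1}$-cell of $v_b$. Put $\theta(b)=\theta_t(v_b)$, and let $\xi$ be the sum over $j>t$. Rows are $\{0,1\}$-valued, so \eqref{eq:diam} and convexity give $\E_z(v_b-\bar u_{b,j})^2\le2^{2-j}w(v_b)$. Since $J_{i,j}\le2^{j/2}J$, we obtain from \eqref{eq:removed} that
\[
 \|\xi\|_2\le\sum_{j>t}\bigl(32\cdot2^{-j/2}J\bigr)^{1/2}\le C2^{-t/4}J^{1/2},
 \qquad
 \|\theta v\|_2^2\le2J_{i,t}\le2^{1+t/2}J.
\]
This proves \eqref{eq:forward}.

Exchanging $(v,\alpha)$ with $(u,\beta)$ replaces $P$ by $P^*$ and preserves $J$. The same estimates therefore prove \eqref{eq:backward}. Finally, if $P(b,b')>0$, then $v_b$ and $u_{b'}$ lie in one cell of $\Q_t$. Thus \eqref{eq:diam} and \eqref{eq:weight} give \eqref{eq:sizes}.
\end{proof}

\section{Predicting one Fourier coordinate}\label{sec:predict}

\subsection{A test at one scale}

\begin{lemma}\label{lem:scale}
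Let $B=C_0(\iota+J)$, where $C_0\ge1$ is a sufficiently large absolute constant. For each integer $t\ge1$ there is an operator $K_t$ on $L^2(\Omega)$ with $0\le K_t\le5$ such that
\begin{equation}\label{eq:cost}
 \langle u+v,K_t(u+v)\rangle\le8^tB
\end{equation}
and, for every function $\phi$ of $(b,z)$,
\begin{equation}\label{eq:detect}
 |\langle\Delta,\phi\rangle|
 \le B^{1/2}\Bigl(2^{-t/4}\|\phi\|_2+2^t\langle\phi,K_t\phi\rangle^{1/2}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Take $P,\theta,\xi$ from Lemma~\ref{lem:coupling}, and put
\[
 r=2^t,\qquad M=\frac1r\sum_{k=0}^{r-1}P^k,\qquad G=\{b:(M\theta)(b)>1/r\}.
\]
Define $K_t=(1-P)(1-P^*)+\one_G$. Then $0\le K_t\le5$, and
\[
 \langle\phi,K_t\phi\rangle=\|(1-P^*)\phi\|_2^2+\|\one_G\phi\|_2^2.
\]

\emph{Step 1: proof of \eqref{eq:detect}.}
By \eqref{eq:forward}, $\Delta=(P-1)u+\theta v+\xi$. Averaging gives
\[
 M\Delta=\frac{P^ru-u}{r}+M(\theta v)+M\xi.
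\]
Both $u$ and $P^ru$ take values in $[0,1]$, and $0\le M(\theta v)\le M\theta$. Outside $G$ we therefore have $|M\Delta|\le2/r+|M\xi|$. Multiplying by $|M\Delta|$ and using $xy\le(x^2+y^2)/2$ yields
\[
 |M\Delta|^2\le\frac4r|M\Delta|+|M\xi|^2\qquad\text{outside }G.
\]
The operator $M$ is a contraction on $L^1$ and $L^2$. By \eqref{eq:boolean} and \eqref{eq:forward},
\begin{equation}\label{eq:low}
 \|\one_{G^c}M\Delta\|_2^2\le4\iota/r+\|\xi\|_2^2\le C2^{-t/2}(\iota+J).
\end{equation}

Next, $\Delta-M\Delta=(1-P)\zeta$, where $\zeta=r^{-1}\sum_{k<r}\sum_{l<k}P^l\Delta$ has norm at most $r\sqrt\iota$. Write
\[
 \Delta=(1-P)\zeta+\one_GM\Delta+\one_{G^c}M\Delta.
\]
The inner product of the first two terms with $\phi$ is at most
\[
 r\sqrt\iota\,\|(1-P^*)\phi\|_2+\sqrt\iota\,\|\one_G\phi\|_2
 \le r\sqrt{2\iota}\,\langle\phi,K_t\phi\rangle^{1/2}
\]
in absolute value. Together with \eqref{eq:low}, this proves \eqref{eq:detect}.

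\emph{Step 2: proof of \eqref{eq:cost}.}
Since $u+v=2v-\Delta$, the left side of \eqref{eq:cost} is at most $8\langle v,K_tv\rangle+10\iota$. The identity $(1-P^*)v=\Delta+(u-P^*v)$ and \eqref{eq:backward} give
\[
 \|(1-P^*)v\|_2^2\le C\sqrt r\,(\iota+J).
\]
For the other part of $K_t$, Cauchy--Schwarz gives $\one_G\le r^2(M\theta)^2\le r^2M(\theta^2)$. Hence
\begin{equation}\label{eq:G}
 \|\one_Gv\|_2^2\le r^2\max_{k<r}\E_b\bigl[\|v_b\|_z\,(P^k\theta^2)(b)\bigr].
\end{equation}

Run the killed Markov chain $b_0,b_1,\ldots$ with transition matrix $P$ from a uniform $b_0$. The column sums of $P$ are at most $1$, so the subprobability law of each $b_l$ is dominated by the uniform law. While the chain survives, \eqref{eq:sizes} gives
\[
 \|v_{b_l}\|_z\le(1+4/r)\bigl(\|v_{b_{l+1}}\|_z+\|\Delta_{b_{l+1}}\|_z\bigr).
\]
On survival to time $k<r$, it follows that
\[
 \|v_{b_0}\|_z\le e^4\Bigl(\|v_{b_k}\|_z+\sum_{l=1}^k\|\Delta_{b_l}\|_z\Bigr).
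\]
Multiply by $\theta(b_k)^2\le1$ and take expectations over surviving paths. The expectation in \eqref{eq:G} is at most $e^4(\|\theta v\|_2^2+r\iota)$. Thus $\|\one_Gv\|_2^2\le Cr^3(\iota+J)$, which proves \eqref{eq:cost}.
\end{proof}

\subsection{Combining the scales}

\begin{proposition}\label{prop:one}
For every $i\notin Y$,
\[
 \mu\,h(i\mid Y)\le C\,\Inf_i(f)\ln\Bigl(2+\frac{J_i(Y\cup\{i\})}{\Inf_i(f)}\Bigr).
\]
The right side is interpreted as zero when $\Inf_i(f)=0$.
\end{proposition}
\begin{proof}
If $\iota=0$, apply Lemma~\ref{lem:test} with $K=0$. Otherwise put
\[
 K=\frac\iota B\sum_{t\ge1}16^{-t}K_t.
\]
By \eqref{eq:cost}, $\langle u+v,K(u+v)\rangle\le\iota$.

For an integer $t\ge1$, let $\phi$ be the projection of $\Delta$ onto the eigenspaces of $K$ with eigenvalue at most $(\iota/B)2^{-7t}$. Then
\[
 \langle\Delta,\phi\rangle=\|\phi\|_2^2,
 \qquad
 \langle\phi,K_t\phi\rangle\le\frac B\iota16^t\langle\phi,K\phi\rangle\le2^{-3t}\|\phi\|_2^2.
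\]
Substitution in \eqref{eq:detect} gives $\|\phi\|_2^2\le4B2^{-t/2}$. Letting $t\to\infty$ shows that $\Pi_0\Delta=0$.

Choose an eigenvalue $\kappa$ with probability $\|\Pi_\kappa\Delta\|_2^2/\iota$, and define $T$ by $\kappa=(\iota/B)2^{-7T}$. We have shown that
\[
 \P(T\ge t)\le\min\{1,\,4(B/\iota)2^{-t/2}\}
\]
for all integers $t\ge1$. Summing these bounds gives $\E T_+\le C\ln(2B/\iota)$. Since $\ln(1+1/\kappa)\le\ln(2B/\iota)+7T_+$, Lemma~\ref{lem:test} yields
\[
 4\mu\,h(i\mid Y)\le\iota+C\iota\ln(2B/\iota)\le C\iota\ln(2+J/\iota).\qedhere
\]
\end{proof}

\section{The entropy bound}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\I=\I(f)$, $d=d(f)$ and $L=\ln(2+\eta d/\I)$. For $0\le k<n$, let $h_k$ be the mean of $h(i\mid Y)$ when $Y$ is a uniform $k$-set and $i$ is uniform outside $Y$. Then $W=Y\cup\{i\}$ is a uniform $(k+1)$-set, and $i$ is uniform in $W$. Lemma~\ref{lem:budget} and $d\ge1$ give
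\[
 \E\Inf_i(f)=\frac\I n,\qquad \E J_i(W)\le\frac{C\eta d}{k+1}.
\]
The function $x\ln(2+y/x)$ is jointly concave and increases with $y$. Proposition~\ref{prop:one} and Jensen's inequality therefore give
\begin{equation}\label{eq:hk}
 \mu h_k\le C\frac\I n\ln\Bigl(2+\frac{Cn\eta d}{(k+1)\I}\Bigr)
 \le C\frac\I n\Bigl(L+\ln\frac n{k+1}\Bigr).
\end{equation}

Order the coordinates uniformly at random and put $\ell=\lfloor n/2\rfloor$. Let $Y$ consist of the first $\ell$ coordinates, and let $X$ be its complement. Apply the second inequality of Lemma~\ref{lem:chain} along the order to bound $\Sv(\rho_Y)$, and then apply the first. This gives
\[
 \E H(\mathcal S\cap X)\le\sum_{k<\ell}h_k+(n-\ell)h_\ell.
\]
We have $\sum_{k<n}\ln(n/(k+1))=\ln(n^n/n!)\le n$ and $n/(\ell+1)\le2$. Thus \eqref{eq:hk} gives $\mu\,\E H(\mathcal S\cap X)\le C\I L$.

The first $n-\ell$ coordinates and the last $n-\ell$ coordinates cover $[n]$, and each of these sets has the law of $X$. Hence $H(\mathcal S)\le2\E H(\mathcal S\cap X)$. Lemma~\ref{lem:normalize} and \eqref{eq:eta} now prove \eqref{eq:main}. The bound \eqref{eq:additive} follows from $\eta\le1$ and $\ln(2+x)\le1+x$.
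\end{proof}

\section{Functions of linear forms}

\subsection{Counting rows}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} and \eqref{eq:eta}, it suffices to show that $d_W\le C\Lambda$ for every $W$. Split the columns of $A$ into $A_W$ and $A_{W^c}$. Each row has the form $z\mapsto F(p+A_{W^c}z)$, where $p=A_Wy\in\mathbb R^m$.

In the second case, $p$ takes at most $(2nU+1)^m$ values. Hence $2^{d_W}\le(2nU+1)^m$.

In the first case, we may assume $d_W\ge m$. On $d_W$ fixed points, the row is determined by the signs of $Nd_W$ polynomials in $p$ of degree at most $D$. Warren's bound, in the form given in \cite{GJ}, says that $k\ge m$ such polynomials have at most $(8eDk/m)^m$ sign patterns in $\{-,0,+\}^k$. Thus
\[
 2^{d_W/m}\le8eDN\,\frac{d_W}m,
\]
which implies $d_W\le Cm\ln(2DN)$.
\end{proof}

\subsection{Halfspaces with spread weights}

We combine a Lindeberg comparison, as in \cite{GOWZ}, with the rotation argument of Kindler and O'Donnell \cite{KO}.

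\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write the gates as $\sgn(\langle A_a,x\rangle-\vartheta_a)$, and put $\tau=\max_{a,i}|A_{ai}|$. The same formula defines $f$ on $\mathbb R^n$. Let $N(\varrho)$ be the probability that $f(x)\ne f(x')$, where the pairs $(x_i,x_i')$ are independent pairs of uniform signs with correlation $\varrho$. Let $\widetilde N(\varrho)$ be the same probability for standard Gaussian pairs. We first show that
\begin{equation}\label{eq:invariance}
 |N(\varrho)-\widetilde N(\varrho)|\le\delta:=C_1m^{3/2}\tau^{1/4}
\end{equation}
for an absolute constant $C_1$.

The indicator of $f(x)\ne f(x')$ is a function of $2m$ gate values. Extend it multilinearly. Replace each sign by a smooth $[-1,1]$-valued function that agrees with it outside $[-\lambda,\lambda]$ and has $j$th derivative at most $C\lambda^{-j}$ for $j\le3$. By the Berry--Esseen theorem, this changes either expectation by at most $Cm(\lambda+\tau)$.

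As a function of the $2m$ scores, the smoothed indicator has third derivative at most $C(\|y\|_{\ell^1}/\lambda)^3$ in direction $y$. Replace the sign pairs by Gaussian pairs one at a time. Their first two moments agree, so the total change is at most
\[
 C\lambda^{-3}\sum_i\Bigl(\sum_a|A_{ai}|\Bigr)^3\le Cm^3\tau\lambda^{-3}.
\]
The choice $\lambda=(m^2\tau)^{1/4}\ge\tau$ proves \eqref{eq:invariance}.

Let $Z,Z'$ be independent standard Gaussian vectors and let $k\ge1$ be an integer. A union bound along the points $\cos(j\pi/2k)Z+\sin(j\pi/2k)Z'$, for $0\le j\le k$, gives
\[
 k\widetilde N(\cos(\pi/2k))\ge\widetilde N(0)\ge2\mu(1-\mu)-\delta\ge\mu-\delta.
\]
On the cube, $N(\varrho)\le(1-\varrho)\I(f)/2$, so $N(\cos(\pi/2k))\le\I(f)/k^2$. Combining these bounds with \eqref{eq:invariance},
\[
 \I(f)\ge k(\mu-\delta-k\delta).
\]

If the constant $c$ in the hypothesis is small enough, then $\delta\le\mu^2/(16m^2)$. Take $k=\lfloor\mu/(4\delta)\rfloor\ge\mu/(8\delta)$. Then
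\[
 \I(f)\ge\frac{k\mu}2\ge\frac{\mu^2}{16\delta}\ge m^2.
\]
Theorem~\ref{thm:B} with $\Lambda=m\ln2m$ completes the proof.
\end{proof}

\section{Further consequences and questions}

\subsection{One-way communication}

Suppose that one player holds the coordinates in $W$ and sends a single message to a second player, who holds the remaining coordinates and must output $f(x)$. They may use randomness and may err with probability at most $1/3$ on each input. Let $R^\to(f)$ be the least message length that suffices for every $W$.

\begin{corollary}\label{cor:comm}
Every nonconstant Boolean function satisfies
\[
 \HH(f)\le C\,\I(f)\ln\Bigl(2+\frac{R^\to(f)}{\max\{1,\I(f)\}}\Bigr)
 \le C\bigl(\I(f)+R^\to(f)\bigr).
\]
\end{corollary}
\begin{proof}
Kremer, Nisan and Ron \cite{KNR} proved that randomized one-way complexity is at least a constant multiple of the VC dimension of the sender's rows. Thus $d(f)\le CR^\to(f)$. Apply Theorem~\ref{thm:A} and \eqref{eq:eta}.
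\end{proof}

In particular, the same bounds hold with $R^\to(f)$ replaced by the memory of any bounded-error one-pass algorithm that computes $f$ for every arrival order of the variables.

\subsection{The additive term}

The term $d(f)$ in \eqref{eq:additive} cannot be made sublinear without proving the full conjecture. Suppose that $\HH(f)\le C\I(f)+\omega(d(f))$ for all $f$, where $\omega$ is nondecreasing and $\omega(d)=o(d)$. The product of $k$ copies of $f$ on disjoint variables gives
\[
 k\HH(f)\le Ck\I(f)+\omega(kn).
\]
Dividing by $k$ and letting $k\to\infty$ yields $\HH(f)\le C\I(f)$.

Theorem~\ref{thm:A} does not settle FEI, and it does not improve the known bounds for general DNF formulas. Already for the addressing function, $d(f)$ is exponential in the influence. It is natural to ask whether \eqref{eq:additive} remains true with two-way communication in place of $d(f)$. The obstacle lies in Lemma~\ref{lem:coupling}, where a single Markov chain must imitate the flip for nearly all values of the unseen coordinates at once.

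\begin{thebibliography}{99}
\bibitem{ACKSW} S. Arunachalam, S. Chakraborty, M. Kouck\'y, N. Saurabh and R. de Wolf, \emph{Improved bounds on Fourier entropy and min-entropy}, arXiv:1809.09819.
\bibitem{CKLS} S. Chakraborty, R. Kulkarni, S. V. Lokam and N. Saurabh, \emph{Upper bounds on Fourier entropy}, Theoret. Comput. Sci. 654 (2016).
\bibitem{DSS} S. Dereich, M. Scheutzow and R. Schottstedt, \emph{Constructive quantization: approximation by empirical measures}, Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013).
\bibitem{FG} N. Fournier and A. Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields 162 (2015).
\bibitem{FK} E. Friedgut and G. Kalai, \emph{Every monotone graph property has a sharp threshold}, Proc. Amer. Math. Soc. 124 (1996).
\bibitem{GJ} P. Goldberg and M. Jerrum, \emph{Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Machine Learning 18 (1995).
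\bibitem{GOWZ} P. Gopalan, R. O'Donnell, Y. Wu and D. Zuckerman, \emph{Fooling functions of halfspaces under product distributions}, CCC 2010.
\bibitem{Han} X. Han, \emph{A new bound for the Fourier-entropy-influence conjecture}, arXiv:2312.08271.
\bibitem{Haussler} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A 69 (1995).
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell, \emph{An entropic proof of Chang's inequality}, SIAM J. Discrete Math. 28 (2014).
\bibitem{KMS} N. Keller, E. Mossel and T. Schlank, \emph{A note on the entropy/influence conjecture}, arXiv:1105.2651.
\bibitem{KKLMS} E. Kelman, G. Kindler, N. Lifshitz, D. Minzer and M. Safra, \emph{Towards a proof of the Fourier--entropy conjecture?}, arXiv:1911.10579.
\bibitem{KO} G. Kindler and R. O'Donnell, \emph{Gaussian noise sensitivity and Fourier tails}, CCC 2012.
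\bibitem{KNR} I. Kremer, N. Nisan and D. Ron, \emph{On randomized one-round communication complexity}, Comput. Complexity 8 (1999).
\bibitem{LR} E. H. Lieb and M. B. Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. 14 (1973).
\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000.
\bibitem{OWZ} R. O'Donnell, J. Wright and Y. Zhou, \emph{The Fourier entropy--influence conjecture for certain classes of Boolean functions}, ICALP 2011.
\bibitem{PS} M. Paraashar and N. Saurabh, \emph{Fourier entropy bounds via approximations}, arXiv:2611.06451.
\bibitem{Shmalo} Y. Shmalo, \emph{Fourier entropy of threshold functions and their compositions}, arXiv:2610.16069.
\end{thebibliography}

\end{document}
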